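\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\br}{\bar\rho}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[Convergence for the flux limited Keller--Segel system]{The flux limited Keller--Segel system in the plane; stability of aggregates and convergence without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the plane, the flux limited Keller--Segel system has a radial steady state exactly when the mass exceeds $8\pi$. Perthame, Vauchelet and Wang asked whether solutions converge to it. The drift is not a gradient, so the usual free energy method is unavailable.

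For limiters with decreasing sensitivity and nondecreasing speed, we prove that the steady state is asymptotically stable under non-radial perturbations, at every mass above $8\pi$. Under a nondegeneracy condition on the limiter, we also prove that it is globally attracting on an interval of masses above $8\pi$: every solution with a finite logarithmic moment converges to it up to translations. For localized data the position of the aggregate converges too, with an algebraic rate. At larger masses we obtain global convergence for data with a rotational symmetry of high finite order.
\end{abstract}

\maketitle

\section{Introduction}

Swimming bacteria climb a chemical gradient at a speed which stays bounded, however steep the gradient is. Macroscopic models that respect this constraint reproduce the pulses seen in experiments \cite{SCB}, and they arise as diffusion limits of run-and-tumble equations \cite{PVW}. We study the flux limited Keller--Segel (FLKS) system for a cell density $\rho$ and a signal $S$ which equilibrates instantly and is not degraded:
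\begin{equation}\label{flks}
\begin{cases}
\p_t\rho=\Delta\rho-\dv\big(\rho\,\phi(|\nabla S|)\nabla S\big),\qquad x\in\R^2,\ t>0,\\[2pt]
-\Delta S=\rho,\qquad \nabla S=-\frac1{2\pi}\frac{x}{|x|^2}*\rho,\\[2pt]
\rho(0)=\rho^0\ge0,\qquad \rho^0\in L^1\cap L^\infty(\R^2).
\end{cases}
\end{equation}
The mass $M=\int\rho$ is conserved. Throughout, we assume that
\begin{equation}\label{H1}
\phi\in C^2([0,\infty)),\quad \phi(0)=1,\quad -\phi(r)\le r\phi'(r)<0\ \text{ for }r>0,\quad \sup_{r>0}r\phi(r)<\infty .
\end{equation}
Thus the sensitivity $\phi$ decreases, while the speed $r\phi(r)$ is nondecreasing and saturates. For one result we also require
\begin{equation}\label{H2}
\phi'(0)<0\quad\text{or}\quad\phi''(0)<0 .
\end{equation}
Both conditions hold for $(1+r)^{-1}$, $(1+r^2)^{-1/2}$, $\tanh(r)/r$ and the kinetic example of \cite{PVW}. A diffusivity $D$ and a general value of $\phi(0)$ can be restored by scaling; $8\pi$ then becomes $8\pi D/\phi(0)$.

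Perthame, Vauchelet and Wang \cite{PVW} showed that \eqref{flks} has radial steady states if and only if $M>8\pi$. They proved convergence to equilibrium on the line, and left the higher dimensional case open. The related stability results that we know of for bounded speeds are also one dimensional: see \cite{CKWW} for an interval and \cite{CH} for a discontinuous speed. Weaker limiters, and blow-up of radial solutions, are studied in \cite{Wi}.

For the classical system and its nonlinear diffusion variants, the non-radial theory rests on a free energy \cite{BDP,BCC,CHVY,BC}. In \eqref{flks} the drift is in general not a gradient, and the centre of mass is not conserved. Nothing obvious prevents an aggregate from oscillating or propelling itself. Moreover, the steady state is not explicit and has algebraic tails.

Let $\rho_M$ be the radial steady state of mass $M>8\pi$, which is unique by Proposition \ref{prop:steady}. We obtain three results.
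\begin{itemize}
\item \emph{Stability at every supercritical mass} (Theorem \ref{th:stab}). For every $M>8\pi$, $\rho_M$ is asymptotically stable up to translations. The perturbation need not have any symmetry.
\item \emph{Global convergence above the threshold} (Theorem \ref{th:global}(i)). Under \eqref{H2}, there is $\varepsilon_\phi>0$ such that, for $8\pi<M<8\pi+\varepsilon_\phi$, every solution with a finite logarithmic moment satisfies
\[
\lim_{t\to\infty}\ \inf_{x_0\in\R^2}\|\rho(t)-\rho_M(\cdot-x_0)\|_{L^1\cap L^\infty}=0 .
\]
\item \emph{Large data at every supercritical mass} (Theorem \ref{th:global}(ii)). The same holds for any $M>8\pi$ if $\rho^0$ is invariant under a rotation of sufficiently high order.
\end{itemize}
In each case, localized data converge to one fixed translate of $\rho_M$ at an algebraic rate. Convergence for arbitrary data of large mass is not proved here.

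Stability comes from a quadratic form in the spirit of Arnold's method \cite{Ar}. Its non-radial dissipation turns out to be positive with a universal constant. Global convergence uses a functional whose field term has the form introduced by Milgrom \cite{Mi} in modified gravity. We show that it decreases when the field $\nabla S$ is weak, because the flux then controls the asymmetry of the solution. It remains to show that every solution of nearly critical mass eventually has a weak field. For this we combine the functional $\int\sqrt\rho$, as used in \cite{BCC}, with B\"ar's bound for the Dirac operator \cite{Ba} and a perturbation of the symmetrization method of \cite{DNR}.

Section \ref{sec:steady} describes the steady states and Section \ref{sec:stab} proves their stability. Section \ref{sec:long} treats the long time asymptotics, using the weak field estimate proved in Section \ref{sec:weak}. We end with open questions and an appendix containing two technical lemmas.

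\section{Steady states}\label{sec:steady}

\subsection{Notation and basic facts}
We set
\[
V(E)=\phi(|E|)E,\qquad J=\nabla\rho-\rho V(\nabla S),\qquad \mu=\frac M{2\pi},\qquad \jx=(1+|x|^2)^{1/2},
\]
so that $\p_t\rho=\dv J$. By \eqref{H1}, $V$ is bounded, $|DV|\le1$ and $DV$ is locally Lipschitz. Polar coordinates are $(r,\vartheta)$. We write $f_\rad$ for the mean of $f$ over circles about the origin, and $f_\perp=f-f_\rad$. A \emph{bubble} is a translate of a mass preserving dilation of $U=8\jx^{-4}$. Bubbles have mass $8\pi$ and are stationary for $\phi\equiv1$.

Since the drift is bounded, standard parabolic theory gives a unique global solution (see \cite{PVW}). It is continuous in $L^1$. For $t>0$ it is positive and classical, and it vanishes at infinity locally uniformly in time. On $[1,\infty)\times\R^2$ the functions $\rho$, $\nabla\rho$ and $\nabla S$ are bounded and H\"older continuous, with constants depending only on $\phi$ and an upper bound for $M$. Logarithmic moments and polynomially weighted $L^2$ norms stay finite, and the usual entropy and weighted energy identities hold.

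Fix a nonzero, radial, nonincreasing $\chi\in C_c^\infty(\R^2)$. If $\br$ is an integrable, smooth, strictly decreasing radial profile, then $\chi*\br$ has a unique maximum, which is nondegenerate. Hence, if $\rho$ is close in $L^1$ to $\br(\cdot-x_0)$, then $\chi*\rho$ has a unique maximum point $\xi$, and $|\xi-x_0|\le C\|\rho-\br(\cdot-x_0)\|_1$. We call $\xi$ the \emph{centre} of $\rho$. Along a solution, the implicit function theorem gives
\begin{equation}\label{centre}
\int\rho(t,x+\xi(t))\nabla\chi(x)\,dx=0,\qquad |\xi'(t)|\le C\min\{1,\|J(t)\|_1\}.
\end{equation}

\subsection{Symmetry and uniqueness}
\begin{proposition}\label{prop:steady}
A nonzero density $\rho\in L^1\cap L^\infty$ with $J=0$ is radial about some point and has mass $M>8\pi$. For each $M>8\pi$ there is exactly one such density $\rho_M$ that is radial about the origin. It is strictly decreasing, and with $S_M$ its potential,
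\begin{equation}\label{tail}
c\jx^{-\mu}\le\rho_M\le C\jx^{-\mu},\qquad V(\nabla S_M)=-\mu\,x\jx^{-2}+O(\jx^{-2}).
\end{equation}
\end{proposition}

\begin{proof}
If $J=0$, then $\rho>0$, $S\in C^3$ and $V(\nabla S)=\nabla\log\rho$ has zero curl. Since $\phi'<0$, near a point where $\nabla S\neq0$ both $|\nabla S|$ and $\Delta S$ are functions of $S$. The level curves there are parallel and have constant curvature. So $s=X\cdot\nabla S$ vanishes on an open set, where $X$ generates a rotation or a translation. On the whole plane, $-\Delta s=X\cdot\nabla\rho=\rho\phi(|\nabla S|)s$. Unique continuation gives $s\equiv0$. As $\rho$ is integrable, $X$ generates a rotation.

For radial $\rho$, put $m(r)=\int_0^r\rho(r')r'dr'$ and $y=r^2\rho$. Then $\rho'=-\rho\,\frac mr\phi(\frac mr)<0$. As functions of $m\in(0,\mu)$,
\[
\frac{d\log r}{dm}=\frac1y,\qquad \frac{dy}{dm}=2-m\phi\Big(\frac mr\Big),\qquad y(0)=y(\mu)=0 .
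\]
Integration gives $2\mu<\mu^2/2$, that is $M>8\pi$. Since $m\phi(m/r)\to\mu>4$, we have $\rho=O(r^{-3})$. Hence $m\phi(m/r)=\mu+O(1/r)$, and \eqref{tail} follows.

Existence is \cite[Theorem 3.1]{PVW}. A radial solution is determined by $\rho(0)$. Suppose that two solutions have the same mass and $\rho_1(0)<\rho_2(0)$. Then $r_1>r_2$ for small $m$. While this holds, $y_2-y_1$ increases, so it is positive and $r_1/r_2$ increases. Therefore $y_2-y_1$ increases on all of $(0,\mu)$, which contradicts the boundary values.
\end{proof}

\subsection{Inequalities for the profile}
Let $\br=\rho_M$, with potential $\bar S$ and mass function $m$ as above. A dot denotes $r\frac d{dr}$. Define
\[
u=\frac mr=|\nabla\bar S|,\qquad b=\phi(u),\qquad\theta=-\frac{u\phi'(u)}{\phi(u)}\in(0,1],\qquad a=(1-\theta)b,
\]
\[
p=\frac{r^2\br}m\in(0,2),\qquad \ell=p-1=\frac{\dot u}u,\qquad\kappa=bm,\qquad\omega=\kappa p=r^2\br\,b .
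\]
The matrix $A=DV(\nabla\bar S)$ has eigenvalue $a$ in the radial direction and $b$ in the angular one. Also $b\ge c>0$ and $|\nabla b|\le C\jx^{-2}$. From $\dot{\br}=-\kappa\br$ we obtain
\begin{equation}\label{phase}
\dot p=p(2-\kappa-p),\qquad\dot\kappa=\kappa\big((1-\theta)p+\theta\big)>0,\qquad (p,\kappa)\to(2,0)\ \text{ as }r\to0.
\end{equation}
These formulas also hold for a bubble centred at the origin, with $b=1$ and $\theta=0$.

\begin{lemma}\label{lem:phase}
We have $\kappa>2-p$ and $\omega\le2$. Moreover, $\kappa\le4-2p$ wherever $p\ge1$.
\end{lemma}

\begin{proof}
By \eqref{phase} and $\dot m=pm$,
\[
\big(m(\kappa+p-2)\big)^{\textstyle\cdot}=m\dot\kappa>0,\qquad \big(m(\kappa+2p-4)\big)^{\textstyle\cdot}=-m\theta\kappa(p-1).
\]
The first identity gives $\kappa>2-p$, so $p$ decreases. On the initial interval where $p\ge1$, the second gives $\kappa\le4-2p$, hence $\omega\le2p(2-p)\le2$. Where $p<1$, we have $\dot\omega/\omega=2-\kappa+\theta(1-p)\le3-\kappa-p$. If $\omega\ge2$ there, this is at most $3-p-2/p<0$. So $\omega$ never exceeds $2$.
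\end{proof}

\begin{lemma}\label{lem:kernel}
Let $\br$ be $\rho_M$ or a centred bubble. If $s_\rad=0$ and $\nabla s\in L^2$, then $\int(|\nabla s|^2-\br\,b\,s^2)\ge0$. Equality holds only if $s=e\cdot\nabla\bar S$ for some $e\in\R^2$.
\end{lemma}

\begin{proof}
By \eqref{phase}, $\dot\ell+\ell^2=1-\omega$. For an angular Fourier coefficient of order $n\geq1$, still denoted by $s$,
\[
\int_0^\infty\big(\dot s^2+(n^2-\omega)s^2\big)\frac{dr}r=\int_0^\infty\big((\dot s-\ell s)^2+(n^2-1)s^2\big)\frac{dr}r .
\]
For $s\ne0$ this vanishes only if $n=1$ and $s$ is a multiple of $u$.
\end{proof}

\section{Stability for every supercritical mass}\label{sec:stab}

We call $\rho^0$ \emph{localized} if
\begin{equation}\label{loc}
\int\jx^{\mu+2\beta}(\rho^0)^2\,dx<\infty\qquad\text{for some }\ 1<\beta<\frac\mu2-1 .
\end{equation}
This range of $\beta$ is nonempty exactly when $M>8\pi$. Compactly supported data are localized.

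\begin{theorem}\label{th:stab}
Assume \eqref{H1} and let $M>8\pi$. There are $\delta,C>0$ with the following property. If $\rho^0$ has mass $M$ and $\|\rho^0-\rho_M\|_{L^2(1/\rho_M)}\le\delta$, then the centre $\xi(t)$ is defined for all $t\ge0$,
\[
\|\rho(t,\cdot+\xi(t))-\rho_M\|_{L^2(1/\rho_M)}\le C\|\rho^0-\rho_M\|_{L^2(1/\rho_M)},
\]
and $\rho(t,\cdot+\xi(t))\to\rho_M$ in $L^1\cap L^\infty$. If \eqref{loc} also holds, there is $x_\infty\in\R^2$ such that
\begin{equation}\label{rate}
\|\rho(t,\cdot+\xi(t))-\rho_M\|_{L^2(1/\rho_M)}=O(t^{-\beta/2}),\qquad|\xi(t)-x_\infty|=O(t^{-(\beta-1)/2}).
\end{equation}
\end{theorem}

\subsection{The linearized system}
We write perturbations as $\br(1+g)$ with $\int\br g=0$, and let $s$ be the potential of $\br g$. We use the spaces $\cH=L^2(\br\,dx)$ and $\cV$, where
\[
\|g\|_\cV^2=\int\br\,\big(|\nabla g|^2+\jx^{-2}g^2\big).
\]
Factor $\br g=(\jx\sqrt{\br})\cdot(\sqrt{\br}\,g/\jx)$. Since $\mu>4$, the first factor lies in $L^2\cap L^\infty$ and vanishes at infinity. The second is bounded in $H^1$ by $C\|g\|_\cV$. Therefore
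\begin{equation}\label{K1}
g\mapsto\br g\in L^1\cap L^3\quad\text{and}\quad g\mapsto\nabla s\in L^\infty\quad\text{are compact on }\cV .
\end{equation}
Similarly, $\|g\|_\cH$ controls $\br g$ in $L^2\cap L^1(\jx dx)$. Taking Fourier transforms and using $\int\br g=0$, we see that
\begin{equation}\label{K2}
g\mapsto\nabla s\in L^2\quad\text{is compact on }\{g\in\cH:\textstyle\int\br g=0\}.
\end{equation}

The linearized equation is $\br\,\p_tg=\dv(\br j)$, with $j=\nabla g-A\nabla s$. We test it against $Y=Y_0+Z$, where $Y_0$ is radial and
\[
\p_rY_0=\p_rg_\rad-a\,\p_rs_\rad,\qquad Z=\frac{g_\perp}b-s_\perp .
\]
The additive constant in $Y_0$ plays no role. The corresponding symmetric quadratic form is
\[
Q(g)=\int\br\,gY=\int\br\Big(g_\rad^2+\frac{g_\perp^2}b\Big)-\int\big(a|\nabla s_\rad|^2+|\nabla s_\perp|^2\big).
\]
For the translation modes $g=e\cdot\nabla\log\br$ we have $Y=0$. The next lemma is the main point of this section.

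\begin{lemma}\label{lem:diss}
If $g\in\cV$ and $g_\rad=0$, then $\displaystyle\int\br\,j\cdot\nabla Z\ge\frac1{25}\int\br\,b\,|\nabla Z|^2$.
\end{lemma}

\begin{proof}
By orthogonality and density, we may consider one angular mode $n\ge1$, with a smooth coefficient $g(r)$ compactly supported in $(0,\infty)$. Then $s$ is a multiple of $r^n$ near $0$ and of $r^{-n}$ near infinity, which justifies the integrations by parts below. In this proof, integrals are taken against $dr/r$, and $\|f\|_\omega^2=\int\omega f^2$. Set
\[
z=Z/r,\qquad\sigma=s/r,\qquad R=s'-\ell s/r=\dot\sigma+(2-p)\sigma .
\]
Since $g=b(Z+s)$ and $\dot b=-\theta\ell b$, the radial component of $j$ is $b\,(Z'+\theta(R-\ell z))$. Its angular component is that of $b\nabla Z$. Up to a common factor, the two integrals in the lemma are therefore
\[
\|Z'\|_\omega^2+n^2\|z\|^2_\omega+\int\omega\theta Z'(R-\ell z)\qquad\text{and}\qquad\|Z'\|_\omega^2+n^2\|z\|^2_\omega .
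\]
As $0\le\theta\le1$, it suffices to prove
\begin{equation}\label{goal}
\|R-\ell z\|_\omega\le1.92\,n\,\|z\|_\omega .
\end{equation}
By \eqref{phase}, the equation $-\Delta s=\br b(Z+s)$ can be written in either of the forms
\begin{equation}\label{poisson}
-\ddot\sigma-2\dot\sigma+(n^2-1-\omega)\sigma=\omega z,\qquad\dot R+pR=(n^2-1)\sigma-\omega z .
\end{equation}

\emph{Modes $n\ge2$.} Let $X=\int(\dot\sigma^2+(n^2-1-\omega)\sigma^2)=\int\omega z\sigma$. Since $\omega\le2$, we have $\int\sigma^2\le X$ and $\|\sigma\|_\omega^2\le2X$. Hence $X\le2\|z\|_\omega^2$. Using $\dot p=p(2-p)-\omega$,
\[
\int R^2=\int\big(\dot\sigma^2+(4-2p-\omega)\sigma^2\big)\le X+\int\sigma^2\le2X .
\]
Thus $\|R\|_\omega^2\le8\|z\|_\omega^2$. As $|\ell|\le1$ and $1+\sqrt8<3.84$, we obtain \eqref{goal}.

\emph{Mode $n=1$.} Now $\dot R+pR=-\omega z$. Integrating the derivative of $(2p+1)R^2$ gives
\[
\int\Big(p(6p+2\kappa-2)R^2+2(2p+1)\omega Rz\Big)=0 .
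\]
Adding this identity, we find
\[
\tfrac{18}5\|z\|_\omega^2-\|R-\ell z\|_\omega^2=\int\Big(\big(\tfrac{18}5-\ell^2\big)\omega z^2+6p\,\omega Rz+p(6p+\kappa-2)R^2\Big).
\]
Let $d=p(2-p)=1-\ell^2\in(0,1]$. Since $6p+\kappa-2>5p$, the integrand is nonnegative provided that
\[
E:=\frac{9p^2\kappa}{6p+\kappa-2}\le d+\frac{13}5 .
\]
The function $E$ decreases in $\kappa$ when $p<1/3$ and increases when $p>1/3$. We apply the three bounds of Lemma \ref{lem:phase}.
\begin{itemize}
\item If $p\le1/3$, then $\kappa>2-p$ gives $E\le9d/5$.
\item If $1/3\le p\le1$, then $\kappa\le2/p$ gives $E\le9p^2/(3p^2-p+1)\le3$, while $d\ge5/9$.
\item If $p\ge1$, then $\kappa\le4-2p$ gives $E\le9pd/(2p+1)\le18d/5$.
\end{itemize}
In each case $E\le d+13/5$. Since $18/5<1.92^2$, \eqref{goal} follows.
\end{proof}

\begin{lemma}\label{lem:coer}
On the subspaces of $\cH$ and $\cV$ defined by $\int\br g=0$ and $\int\br g\nabla\chi=0$, we have respectively
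\[
c\|g\|_\cH^2\le Q(g)\le C\|g\|_\cH^2,\qquad\text{and}\qquad\int\br\,j\cdot\nabla Y\ge c\|g\|_\cV^2,\quad\|\nabla Y\|_\cH\le C\|g\|_\cV .
\]
\end{lemma}

\begin{proof}
For the radial part, let $\nu(r)=\int_0^r\br g_\rad\,r'dr'$ and $\zeta=r^2\br$. By \eqref{phase},
\[
-\Big(\frac{\zeta'}{r\br}\Big)'-\frac{a\zeta}r=\frac{\dot\kappa-(1-\theta)\kappa p}r=\frac{\theta\kappa}r>0 .
\]
Substituting $\nu=\zeta\cdot(\nu/\zeta)$, first for compactly supported $\nu$ and then by density, we get
\[
\frac{Q(g_\rad)}{2\pi}=\int_0^\infty\Big(\frac{\nu'^2}{r\br}-\frac{a\nu^2}r\Big)dr\ge\int_0^\infty\frac{\theta\kappa\,\nu^2}{r\zeta}\,dr .
\]
For the other part, $Q(g_\perp)=\int\br bZ^2+\int(|\nabla s_\perp|^2-\br bs_\perp^2)$. By Lemma \ref{lem:kernel}, $Q$ is nonnegative and vanishes only on translation modes. These are excluded by the constraint involving $\chi$. By \eqref{K2}, $Q$ is a compact perturbation of a coercive form, so it is coercive.

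The bound on $\nabla Y$ follows from \eqref{K1}. Lemma \ref{lem:diss} gives
\[
\int\br\,j\cdot\nabla Y\ge\|\nabla Y_0\|_\cH^2+c\|\nabla Z\|_\cH^2\ge c\|\nabla Y\|_\cH^2.
\]
Integrating $g^2\dv(\br x\jx^{-2})$ by parts gives $\|g\|_\cV\le C\|\nabla g\|_\cH+C\|\jx^{-2}g\|_\cH$. By the definition of $Y$, it follows that
\[
\|g\|_\cV\le C\big(\|\nabla Y\|_\cH+\|\nabla s\|_\infty+\|\jx^{-2}g\|_\cH\big).
\]
The last two terms are compact on $\cV$. They can be dropped once we know that $\nabla Y=0$ implies $g=0$. If $\nabla Y=0$, then $g$ grows at most linearly because $\nabla s$ is bounded. Since $\mu>4$, this gives $g\in\cH$. Then $Q(g)=0$, and so $g=0$.
\end{proof}

\subsection{Control of the tails}
Write $\bar V=V(\nabla\bar S)$.

\begin{lemma}\label{lem:tail}
Let $\beta$ be as in \eqref{loc} and $q=\mu+2\beta$. Suppose that
\[
\p_t\tilde\rho=\Delta\tilde\rho-\dv\big(\tilde\rho\,(\bar V+W_1+W_2)\big)
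\]
with $W_1,W_2$ bounded, and that $f=\jx^{q/2}(\tilde\rho-\br)$ is initially in $L^2$. There are $R,c,C>0$ such that, whenever $\|\jx W_2\|_\infty$ is small enough,
\[
\frac d{dt}\|f\|_2^2+c\,\|f/\jx\|_2^2\le C\|f\|^2_{L^2(B_R)}+C\|W_1\|_\infty^2\big(1+\|f\|_2^2\big)+C\|\jx W_2\|_\infty^2 .
\]
\end{lemma}

\begin{proof}
With $w=\frac q2x\jx^{-2}$, the weighted energy identity reads
\[
\frac12\frac d{dt}\|f\|_2^2=-\|\nabla f\|_2^2+\|wf\|_2^2+\int\Big(f\bar V+(f+\jx^{q/2}\br)(W_1+W_2)\Big)\cdot(\nabla f+wf).
\]
By \eqref{tail} and an integration by parts, the terms without $W_1,W_2$ are at most
\[
-\frac12\|\nabla f\|_2^2-\frac{q(2\mu-q)}4\int\frac{f^2}{\jx^2}+C\int\frac{f^2}{\jx^3}.
\]
Since $q<2\mu-2$, we have $2\mu-q>0$ and $\jx^{q/2}\br\in L^2$. Young's inequality handles the remaining terms.
\end{proof}

\subsection{Proof of Theorem \ref{th:stab}}
While the centre is defined, write $\rho(t,\cdot+\xi(t))=\br(1+g)$. Then $g$ satisfies the constraints of Lemma \ref{lem:coer}, and $\|g(0)\|_\cH\le C\|\rho^0-\br\|_{L^2(1/\br)}$. Put $W=V(\nabla\bar S+\nabla s)-\bar V$. We have $|W|\le|\nabla s|$ and $|W-A\nabla s|\le C|\nabla s|^2$. In the moving frame, $J=\br\nabla g-\br(1+g)W$. So \eqref{centre} and \eqref{K1} give $|\xi'|+\|W\|_\infty\le C\|g\|_\cV$. The equation becomes
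\[
\br\,\p_tg=\dv\big(\br\,(j+\xi'+\mathcal R)\big),\qquad\mathcal R=g(\xi'-W)-(W-A\nabla s).
\]
By \eqref{K1} and \eqref{K2}, $\|\mathcal R\|_\cH\le C\|g\|_\cH\|g\|_\cV$. We test against $Y$. The term $\int\br\,\xi'\cdot\nabla Y$ vanishes, since translation modes lie in the kernel of $Q$. Hence
\begin{equation}\label{dQ}
\frac12\frac d{dt}Q(g)\le-\big(c-C\|g\|_\cH\big)\|g\|_\cV^2 .
\end{equation}
For small $\delta$, a continuity argument gives the stability estimate and $\int_0^\infty\|g\|_\cV^2\,dt<\infty$. In particular $\|\br g\|_1\in L^2(0,\infty)$. As $\br g$ is uniformly H\"older continuous for $t\ge1$, it tends to $0$ uniformly. It also tends to $0$ in $L^1$, by Scheff\'e's lemma.

Now assume \eqref{loc}. Apply Lemma \ref{lem:tail} with $W_1=W-\xi'$ and $W_2=0$. Both $\|W_1\|_\infty^2$ and $\|f\|^2_{L^2(B_R)}$ are integrable in time, so $\|\jx^\beta g\|_\cH$ stays bounded. H\"older's inequality gives $\|g\|_\cH\le C\|g\|_\cV^{\beta/(1+\beta)}$. Then \eqref{dQ} yields $\frac d{dt}Q\le-cQ^{1+1/\beta}$, so $Q=O(t^{-\beta})$. Finally,
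\[
\int_t^{2t}|\xi'|\le Ct^{1/2}\Big(\int_t^\infty\|g\|_\cV^2\Big)^{1/2}\le Ct^{(1-\beta)/2}.
\]
Summing over dyadic intervals proves \eqref{rate}. \qed

\section{Long time asymptotics}\label{sec:long}

\begin{theorem}\label{th:global}
Assume \eqref{H1}, $M>8\pi$ and $\int\rho^0\log(2+|x|)\,dx<\infty$. There are $\varepsilon_\phi>0$, depending only on $\phi$, and an integer $n_0$, depending only on $\phi$ and $M$, with the following property. Suppose that either
\begin{itemize}
\item[(i)] \eqref{H2} holds and $M<8\pi+\varepsilon_\phi$, or
\item[(ii)] $\rho^0$ is invariant under the rotation of angle $2\pi/n$ for some $n\ge n_0$.
\end{itemize}
Then the centre $\xi(t)$ is defined for large $t$, and $\rho(t,\cdot+\xi(t))\to\rho_M$ in $L^1\cap L^\infty$. If $\rho^0$ is localized, then \eqref{rate} holds.
\end{theorem}

In particular, for the masses in (i), this class of densities contains no travelling pulse, no time periodic aggregate and no stationary solution other than the translates of $\rho_M$.

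\subsection{A conditional free energy}
Let $N(E)=E-V(E)$, which is the gradient of $\Psi(E)=\int_0^{|E|}(1-\phi(r))r\,dr$. With $S=-\frac1{2\pi}\log|\cdot|*\rho$, set
\[
\cF=\int\rho\log\rho-\frac12\int\rho S+\int\Psi(\nabla S),\qquad\cD=\int\frac{|J|^2}\rho .
\]
Note that $\|J\|_1^2\le M\cD$. Since $0\le\Psi(E)\le C|E|^3$ and $|N(E)|\le C|E|^2$, the functional $\cF$ is finite and $N(\nabla S)\in L^2$. Let $\PP$ be the Leray projection onto divergence free fields. Then $\p_t\nabla S=-(1-\PP)J$, and so
\[
\frac{d\cF}{dt}=-\int J\cdot\big(\nabla\log\rho-\nabla S+(1-\PP)N(\nabla S)\big)=-\cD+\int J\cdot\PP N(\nabla S).
\]
Thus $d\cF/dt\le-\cD/2$ at the times when
\begin{equation}\label{crit}
\int\rho\,|\PP N(\nabla S)|^2\le\frac{\cD}4 .
\end{equation}
If $\cD<\infty$, then $\rho\in W^{1,1}$. For such densities we record three facts, valid for any choice of origin.

First, $\PP N(\nabla S_\rad)=0$, and $|DN(E)|\le2\|\phi'\|_\infty|E|$. The operator $\PP$ is bounded on $L^4$, and $\|\nabla S\|_4^2\le C\|\rho\|_{4/3}^2\le CM\|\rho\|_2$. Hence
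\begin{equation}\label{PN}
\int\rho\,|\PP N(\nabla S)|^2\le\|\rho\|_2\,\|\PP N(\nabla S)\|_4^2\le CM\|\phi'\|_\infty^2\,\|\rho\|_2^2\,\|\nabla S_\perp\|_\infty^2 .
\end{equation}

Second, write $V(\nabla S_\rad)=-v(r)e_r$, where $0\le v\le\mu/r$. Let $G=J+\rho\,(V(\nabla S)-V(\nabla S_\rad))$. Then $e_\vartheta\cdot\nabla\rho_\perp=e_\vartheta\cdot G$ and $\p_r\rho_\perp=(e_r\cdot G)_\perp-v\rho_\perp$. Integrating the first identity along circles gives $|\rho_\perp|\le2\pi r|G|_\rad$. Therefore
\begin{equation}\label{perp}
|\nabla\rho_\perp|+\frac{|\rho_\perp|}r\le C(1+M)\big(|G|+|G|_\rad\big),\qquad|G|\le|J|+\rho\,\|\nabla S_\perp\|_\infty .
\end{equation}

Third, the bounded matrix $\Pi(x)=x\otimes x/|x|^2$ has divergence $x/|x|^2$, so
\begin{equation}\label{rep}
\nabla S=-\frac1{2\pi}\,\Pi*\nabla\rho .
\end{equation}

\subsection{The flux controls the asymmetry}

\begin{lemma}\label{lem:sym}
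Let the densities $\rho_n\in W^{1,1}\cap L^\infty$ converge to $\br$ in $L^1$, with $\int\rho_n\nabla\chi=0$ and $\sup_n\|\nabla S_n\|_\infty<\infty$. Let $J_n$ be their fluxes for limiters $\phi_n$. Suppose that either $\phi_n=\phi$ and $\br=\rho_M$, or $\phi_n=\phi(\eta_n\cdot)$ with $\eta_n\to0$ and $\br$ is a centred bubble. Then $\|\nabla S_{n,\perp}\|_\infty\le C\|J_n\|_1$ for large $n$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, $X_n=\|\nabla S_{n,\perp}\|_\infty>0$ and $\|J_n\|_1=o(X_n)$. Put $\varrho_n=\rho_{n,\perp}/X_n$ and $\sigma_n=S_{n,\perp}/X_n$. By \eqref{perp},
\[
|\nabla\varrho_n|+|\varrho_n|/r\le C\br+h_n,\qquad\text{with }\|h_n\|_1\to0 .
\]
So $(\nabla\varrho_n)$ is uniformly integrable and tight. We may assume that $\varrho_n\to\varrho$ in $L^1_{\rm loc}$ and that $\nabla\varrho_n\rightharpoonup\nabla\varrho$ weakly in $L^1$. The limit satisfies $\varrho_\rad=0$, $\int\varrho\nabla\chi=0$ and $|\varrho|\le C\jx^{-3}$. Its potential $\sigma$ therefore has $\nabla\sigma\in L^2$. By \eqref{rep}, $\nabla\sigma_n\to\nabla\sigma$ pointwise, and $|\nabla\sigma_n|\le1$.

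The angular component of the flux gives the exact identity
\[
e_\vartheta\cdot\nabla\varrho_n=e_\vartheta\cdot J_n/X_n+\rho_n\,\phi_n(|\nabla S_n|)\,e_\vartheta\cdot\nabla\sigma_n .
\]
Since $\nabla S_n\to\nabla\bar S$ in measure, we obtain $\p_\vartheta\varrho=\br b\,\p_\vartheta\sigma$. Both $\varrho$ and $\sigma$ have zero circular means, so $-\Delta\sigma=\varrho=\br b\sigma$. Lemma \ref{lem:kernel} gives $\varrho=e\cdot\nabla\br$. The constraint $\int\varrho\nabla\chi=0$ then gives $\varrho=0$.

Choose $x_n$ with $|\nabla\sigma_n(x_n)|\ge1/2$. Along a subsequence, the bounded functions $\Pi(x_n-\cdot)$ converge almost everywhere, whether or not $(x_n)$ is bounded. By \eqref{rep}, Egorov's theorem and $\nabla\varrho_n\rightharpoonup0$, we get $\nabla\sigma_n(x_n)\to0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:mono}
Let $\rho\in L^1\cap L^\infty$ be a density with $\cD<\infty$.
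\begin{itemize}
\item[(a)] There are $\eta_0,\varepsilon_0>0$, depending only on $\phi$, such that \eqref{crit} holds if $M\le8\pi+\varepsilon_0$ and $\|\nabla S\|_\infty\le\eta_0$.
\item[(b)] There is $n_0=n_0(\phi,M,K)$ such that \eqref{crit} holds if $\rho\le K$ and $\rho$ is invariant under the rotation of angle $2\pi/n$, with $n\ge n_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that \eqref{crit} fails along a sequence with $\limsup M_n\le8\pi$ and $\eta_n=\|\nabla S_n\|_\infty\to0$. Replace $\rho_n$ by $\eta_n^{-2}\rho_n(\cdot/\eta_n)$ and $\phi$ by $\phi(\eta_n\cdot)$. Then \eqref{crit} still fails, and $\|\nabla S_n\|_\infty=1$. We have $|\nabla\rho_n|\le\rho_n+|J_n|$, so $\|\rho_n\|_2\le C(1+\|J_n\|_1)$ by Sobolev's inequality. Thus \eqref{PN} gives, for every choice of origin,
\begin{equation}\label{fail}
\|J_n\|_1<C\eta_n\,(1+\|J_n\|_1)\,\|\nabla S_{n,\perp}\|_\infty .
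\end{equation}
In particular $\|J_n\|_1\to0$, and $(\rho_n)$ is bounded in $W^{1,1}$.

Translate so that $|\nabla S_n(0)|\ge1/2$. Apply \eqref{rep} to $\rho_n$ multiplied by a cutoff equal to $1$ on $B_R$ and supported in $B_{2R}$. For $R\ge1$ this gives
\[
\frac12\le C\int_{B_{2R}}\rho_n+C\|J_n\|_1+\frac{M_n}{2\pi R}.
\]
So a subsequence converges in $L^1_{\rm loc}$ to some $\rho_\infty\ne0$. The limit satisfies $\nabla\rho_\infty=\rho_\infty\nabla S_\infty$ and $-\Delta S_\infty=\rho_\infty$, with $\nabla S_\infty$ bounded. Hence $-\Delta\log\rho_\infty=\rho_\infty\in L^1$. By the theorem of Chen and Li \cite{CL}, such a function is a bubble.

The limit has mass $8\pi$, so the convergence holds in $L^1$. Now put the origin at the centre of $\rho_n$. Lemma \ref{lem:sym} then contradicts \eqref{fail}.

(b) Identify $\R^2$ with $\mathbb C$. In the Cauchy integral for $\nabla S_\perp(x)$, we may average the kernel $1/(x-y)$ over the $n$ rotations of $y$ and subtract its circular mean. The result is
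\[
K_n(x,y)=\frac{x^{n-1}}{x^n-y^n}-\frac{\mathbf 1_{|y|<|x|}}x .
\]
Its $L^{2,\infty}(dy)$ norm is independent of $x\ne0$, so take $x=1$ and $n\ge2$. Where $|\log|y||\le1/n$, we have $|K_n|\le C/(nd)$, with $d$ the distance from $y$ to the $n$-th roots of unity. Elsewhere $|K_n|\le Ce^{-n|\log|y||}$. The norm is therefore at most $Cn^{-1/2}$. By the coarea formula, the isoperimetric inequality and \eqref{perp},
\[
\|\nabla S_\perp\|_\infty\le\frac C{\sqrt n}\int_0^\infty|\{|\rho_\perp|>c\}|^{1/2}dc\le\frac C{\sqrt n}\|\nabla\rho_\perp\|_1\le\frac{C_M}{\sqrt n}\big(\|J\|_1+\|\nabla S_\perp\|_\infty\big).
\]
For large $n$ this gives $\|\nabla S_\perp\|_\infty^2\le C_M\cD/n$, and \eqref{PN} implies \eqref{crit}.
\end{proof}

\subsection{Proof of Theorem \ref{th:global}}
In case (i), Proposition \ref{prop:weak} below shows that $\|\nabla S(t)\|_\infty\le\eta_0$ for large $t$, if $\varepsilon_\phi$ is small. In case (ii), the symmetry is preserved and $\rho(t)\le K(\phi,M)$ for $t\ge1$. In both cases Lemma \ref{lem:mono} gives $d\cF/dt\le-\cD/2$ after some time $t_0\ge1$.

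\emph{Step 1 (Compactness).} Let $I=\iint\rho(x)\rho(y)\log|x-y|$. The logarithmic Hardy--Littlewood--Sobolev inequality \cite{CaL} states that $\int\rho\log\rho+\frac2MI\ge-C(M)$. Hence
\[
\cF\ge\Big(\frac1{4\pi}-\frac2M\Big)I-C(M),
\]
and the coefficient of $I$ is positive because $M>8\pi$. Since $\rho$ is bounded, the contribution of $|x-y|\le1$ to $I$ is bounded. It follows that $\int_{t_0}^\infty\cD\,dt<\infty$. It also follows that there are points $x(t)$ with $\int\rho(t,y)\log^+|y-x(t)|\,dy\le C$. The family $\rho(t,\cdot+x(t))$, $t\ge t_0$, is thus relatively compact in $L^1\cap L^\infty$.

\emph{Step 2 (The limit).} The flux $J$ is uniformly continuous and $\int_{t_0}^\infty\|J\|_1^2\,dt<\infty$. So $\|J(t)\|_\infty\to0$. Every limit point as $t\to\infty$ has mass $M$ and zero flux. By Proposition \ref{prop:steady}, it is a translate of $\br=\rho_M$. The centre is therefore defined for large $t$, and $\tilde\rho(t)=\rho(t,\cdot+\xi(t))\to\br$ in $L^1\cap L^\infty$.

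\emph{Step 3 (Localized data).} Let $\tilde S$ be the potential of $\tilde\rho$. Then $\tilde\rho$ solves the equation of Lemma \ref{lem:tail}, with
\[
W_1=V(\nabla\tilde S)-V(\nabla\tilde S_\rad)-\xi',\qquad W_2=V(\nabla\tilde S_\rad)-\bar V .
\]
By Lemma \ref{lem:sym} and \eqref{centre}, $\|W_1\|_\infty^2\le C\cD$ for large $t$, and this is integrable in time. By Newton's formula for radial fields, $\|\jx W_2\|_\infty\le C\|\tilde\rho-\br\|_{L^1\cap L^\infty}\to0$. Lemma \ref{lem:tail} and Gronwall's lemma give, for a large $t_1$ and all $t\ge t_1$,
\[
\|f(t)\|_2^2+\int_{t_1}^t\|f/\jx\|_2^2\le Ct .
\]
Hence $\|\jx^{q/2-1}(\tilde\rho-\br)\|_2$ is bounded along a sequence $t_k\to\infty$. Since $q-2>\mu$ and $\|\tilde\rho-\br\|_2\to0$, we get $\tilde\rho(t_k)\to\br$ in $L^2(1/\br)$. Theorem \ref{th:stab}, applied from time $t_k$ with $k$ large, gives \eqref{rate}. \qed

\section{The field becomes weak near the critical mass}\label{sec:weak}

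\begin{proposition}\label{prop:weak}
Assume \eqref{H1} and \eqref{H2}. For each $\eta_0>0$ there is $\varepsilon>0$ such that every solution with $8\pi<M<8\pi+\varepsilon$ satisfies $\|\nabla S(t)\|_\infty\le\eta_0$ for all large $t$.
\end{proposition}

We first show that the density is small during some long time interval. A barrier then prevents it from concentrating again.

\subsection{Intervals of low density}
\begin{lemma}\label{lem:quiet}
Given $\delta,T>0$, there is $\varepsilon\in(0,\pi)$ such that every solution with $8\pi<M<8\pi+\varepsilon$ satisfies $\rho\le\delta$ on some time interval of length $T$ in $[1,\infty)$.
\end{lemma}

\begin{proof}
For $\sigma>0$, let $L=\int(\sqrt{\rho+\sigma}-\sqrt\sigma)$, so that $0\le L\le M/(2\sqrt\sigma)$. Let $f=(\rho+\sigma)^{1/4}-\sigma^{1/4}$. Young's inequality gives
\[
\frac{dL}{dt}=\frac14\int\frac{\nabla\rho\cdot(\nabla\rho-\rho V(\nabla S))}{(\rho+\sigma)^{3/2}}\ge2\int|\nabla f|^2-\frac18\int\sqrt\rho\,\phi(|\nabla S|)^2|\nabla S|^2 .
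\]
We use the sharp Gagliardo--Nirenberg inequality $\pi\int f^6\le\int|\nabla f|^2\int f^4$ of \cite{DD}. Here $f^4\le\rho$ and $f^6\ge\rho^{3/2}-6\sigma^{1/4}\rho^{5/4}$. With Lemma \ref{lem:bar}, we obtain for $t\ge1$
\[
\frac{dL}{dt}\ge\Big(\frac{2\pi}M-\frac M{32\pi}\Big)\int\rho^{3/2}-C\sigma^{1/4}+\frac\Theta8,\qquad\Theta=\int\sqrt\rho\,\big(1-\phi(|\nabla S|)^2\big)|\nabla S|^2 .
\]
The coefficient in brackets vanishes at $M=8\pi$. Averaging in time and then letting $\sigma\to0$ gives
\begin{equation}\label{avg}
\limsup_{t\to\infty}\frac1t\int_1^t\Theta\le C(M-8\pi).
\end{equation}

Suppose that $\|\rho(t)\|_\infty\ge\delta/2$ at some $t\ge1$. Then $\rho\ge\delta/4$ on a disc whose radius depends only on $\delta$ and $\phi$. By the divergence theorem and the uniform continuity of $\nabla S$, we have $|\nabla S|\ge c$ on a part of this disc of area at least $c$. Hence $\Theta(t)\ge c(\delta)>0$.

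If every interval of length $T$ contained a time with $\|\rho\|_\infty>\delta$, uniform continuity in time would bound the left side of \eqref{avg} below by $c(\delta,T)>0$. This is impossible for small $\varepsilon$.
\end{proof}

\subsection{A barrier with supercritical mass}
By \eqref{H2}, $1-\phi(r)\sim c_0r^\nu$ as $r\to0$, with $c_0>0$ and $\nu\in\{1,2\}$. For $0<\eta\le1$, set $\lambda=c_0\eta^\nu$. The rescaled density $\eta^{-2}\rho(t/\eta^2,x/\eta)$, again called $\rho$, solves
\begin{equation}\label{resc}
\p_t\rho=\Delta\rho-\dv\big(\rho\,(\nabla S-\lambda N_\eta(\nabla S))\big),\qquad N_\eta(E)=\lambda^{-1}\big(1-\phi(\eta|E|)\big)E .
\end{equation}
As $\eta\to0$, $N_\eta(E)\to|E|^\nu E$ in $C^1_{\rm loc}$. On bounded sets, $|DN_\eta(E)|\le C|E|$ uniformly in $\eta$. Using the standard bounds for $\|\nabla S\|_3$ and $\|D^2S\|_{3/2}$, we find $C_1$, independent of $\eta$, such that
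\begin{equation}\label{crude}
\|\rho\|_1\le9\pi,\ \ \|\rho\|_4\le\|U\|_4+1\quad\Longrightarrow\quad\|\nabla S\|_\infty\le C_1,\ \ \|\dv N_\eta(\nabla S)\|_1\le C_1 .
\end{equation}

Let $S_U$ be the potential of $U$. On the centred disc where $U$ has mass $m\in(0,8\pi)$, the integral of $\dv(|\nabla S_U|^\nu\nabla S_U)$ equals $-\Gamma(m)$, with
\[
\Gamma(m)=m\Big(\frac{\sqrt{m(8\pi-m)}}{2\pi}\Big)^\nu>0 .
\]
Taking $m_1>0$ close to $0$ and $m_2<8\pi$ close to $8\pi$, we can fix a bounded continuous function $h$ on $[0,\infty)$ such that
\begin{equation}\label{hdef}
h>C_1\ \text{ outside }(m_1,m_2),\qquad h>-\Gamma\ \text{ on }[m_1,m_2],\qquad\int_0^{8\pi}h<0 .
\end{equation}
For small $\eta$, the function
\[
y(m)=m-\frac{m^2}{8\pi}-\frac\lambda{4\pi}\int_0^mh
\]
is positive up to a simple zero $M_\eta\in(8\pi,9\pi)$. Define $\bar m:(0,\infty)\to(0,M_\eta)$ by $s\,\bar m'(s)=y(\bar m(s))$ and $\bar m(\pi)=4\pi$. Then $B=\bar m'$ satisfies
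\begin{equation}\label{Beq}
-4\pi s\,B'/B=\bar m+\lambda h(\bar m)>0 .
\end{equation}
Since $h(0)>0$, the function $B$ decreases from $+\infty$ to $0$.

As $\eta\to0$, $\bar m(s)\to8\pi s/(\pi+s)$, and $B$ tends to the decreasing rearrangement of $U$, locally uniformly on $(0,\infty)$. By \eqref{Beq} we have $B\le Cs^{-1/8}$ near $0$, uniformly for small $\eta$. Also $B\le9\pi/s$. Hence $\|B\|_4\to\|U\|_4$.

For $c>0$, define
\[
k(c,t)=\int(\rho(t)-c)_+\,dx,\qquad k_U(c)=\int(U-c)_+\,dx,\qquad\bar k(c)=\int_0^\infty(B-c)_+\,ds .
\]
Then $\bar k>0$ and $\bar k(0^+)=M_\eta$, and $\bar k\to k_U$ as $\eta\to0$. At $c=B(s)$,
\[
\bar k'=-s,\qquad\bar k''=-1/B'(s),\qquad\bar k-c\bar k'=\bar m(s).
\]
Since $\|\rho\|_4^4=12\int_0^\infty c^2k\,dc$, the inequality $k\le\bar k$ implies the hypotheses of \eqref{crude} when $\eta$ is small.

\begin{lemma}\label{lem:barrier}
The following holds for all small $\eta$. If $\rho$ solves \eqref{resc} and $k\le\bar k$ on $(0,\infty)\times[-1,0]$, then $k(c,0)<\bar k(c)$ for every $c>0$.
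\end{lemma}

\begin{proof}
Suppose not. Then there are $\eta_n\to0$, solutions $\rho_n$ and contact levels $c_n=B_n(s_n)$. Put $\Omega_n=\{\rho_n(0)>c_n\}$, and write $\bar m_n$ for $\bar m_n(s_n)$.

\emph{Step 1 (The contact set is almost a disc).} Lemma \ref{lem:contact} and \eqref{Beq} give $|\Omega_n|=s_n$ and
\begin{equation}\label{contact}
\frac{\Per(\Omega_n)^2}{4\pi|\Omega_n|}\big(\bar m_n+\lambda_nh(\bar m_n)\big)\le\bar m_n+\lambda_n\int_{\Omega_n}\dv N_{\eta_n}(\nabla S_n).
\end{equation}
The isoperimetric ratio is at least $1$, so
\begin{equation}\label{hle}
h(\bar m_n)\le\int_{\Omega_n}\dv N_{\eta_n}(\nabla S_n)\le C_1 .
\end{equation}
By \eqref{hdef}, we may assume that $\bar m_n\to m_*\in[m_1,m_2]$, and hence $c_n\to c_*\in(0,8)$. Then \eqref{contact} shows that the isoperimetric ratio tends to $1$. The quantitative isoperimetric inequality \cite{FMP} bounds the relative $L^1$ distance to a disc by a constant times the square root of the deficit. So, after translations, $\Omega_n$ converges in measure to a disc.

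The drifts are uniformly bounded by \eqref{crude}. By parabolic regularity, a subsequence of $(\rho_n)$ converges locally on $[-\frac12,0]\times\R^2$ to a classical solution $\rho_\infty$ of the system with $\phi\equiv1$. Moreover $\nabla S_n(0)$ converges in $C^1_{\rm loc}$. Let $k_\infty$ be the function $k$ of $\rho_\infty$. Fatou's lemma gives $k_\infty\le k_U$, and the convergence of $\Omega_n$ gives $k_\infty(c_*,0)=k_U(c_*)$.

\emph{Step 2 (Strong maximum principle).} We claim that $k_\infty=k_U$ on $(0,8)\times[-\frac12,0)$. Define
\[
\mathcal G[\psi]=4\pi\frac{\psi_c}{\psi_{cc}}+c(\psi-c\psi_c),
\]
so that $\mathcal G[k_U]=0$. By Lemma \ref{lem:contact}, $\psi_t\le\mathcal G[\psi]$ wherever a function $\psi$ with $\psi_{cc}>0$ first touches $k_\infty$ from above.

Suppose that $k_\infty(c^\circ,t^\circ)<k_U(c^\circ)$ with $t^\circ<0$. Take a compact interval $I\subset(0,8)$ with $c^\circ$ and $c_*$ in its interior. On $I$, the linearization $\mathcal L$ of $\mathcal G$ at $k_U$ is uniformly elliptic. Its coefficients are smooth, and the one of order zero is $c<8$.

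Let $\zeta^0$ solve $\zeta^0_t=\mathcal L\zeta^0$ on $I\times[t^\circ,0]$, with zero lateral values. As initial value take a nonzero smooth function, compactly supported inside $I$, lying between $0$ and $k_U-k_\infty(\cdot,t^\circ)$. Then $\zeta^0(c_*,0)>0$. Choose $\delta>0$ so small that $\zeta=\zeta^0-\delta e^{9(t-t^\circ)}$ is still positive at $(c_*,0)$. Note that $\zeta_t-\mathcal L\zeta\le-\delta$.

For small $\sigma>0$, the function $\psi=k_U-\sigma\zeta$ satisfies $\psi_{cc}>0$ and $\psi_t>\mathcal G[\psi]$. It exceeds $k_\infty$ on the parabolic boundary, but lies below it at $(c_*,0)$. The first contact point gives a contradiction, which proves the claim.

\emph{Step 3 (The sign of the correction).} By Step 2, $\rho_\infty(t)$ is equimeasurable with $U$ for every $t$. Therefore
\[
0=\frac d{dt}\int\rho_\infty^2=-2\int|\nabla\rho_\infty|^2+\int U^3=-2\int|\nabla\rho_\infty|^2+2\int|\nabla U|^2
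\]
for almost every $t$. This is equality in the P\'olya--Szeg\H o inequality. Since the critical set of $U$ has measure zero, the theorem of Brothers and Ziemer \cite{BZ} shows that $\rho_\infty(t)$ is a translate of $U$. By continuity the same holds at $t=0$.

The limit disc is then $\{\rho_\infty(0)>c_*\}$, which carries mass $m_*$. Passing to the limit in \eqref{hle} gives $h(m_*)\le-\Gamma(m_*)$. This contradicts \eqref{hdef}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weak}]
Fix $\eta\le\eta_0/C_1$ small enough for Lemma \ref{lem:barrier}. Choose $M'\in(8\pi,M_\eta)$, and $\delta>0$ with $\bar k(\delta)>M'$. If $\varepsilon$ is small, then $M\le M'$, and by Lemma \ref{lem:quiet} the rescaled solution satisfies $\rho\le\delta$ on a time interval of length $1$. On this interval $k<\bar k$.

At all later times we have $k\le M'<\bar k$ for $c\le\delta$, and $k=0<\bar k$ for $c\ge\sup_{t,x}\rho$. So if the inequality $k<\bar k$ ever failed, there would be a first contact time. Lemma \ref{lem:barrier} excludes this. By \eqref{crude}, the rescaled field stays below $C_1$. In the original variables, $\|\nabla S(t)\|_\infty\le C_1\eta\le\eta_0$ for large $t$.
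\end{proof}

\section{Conclusion and open questions}

We have shown that the planar aggregate of the FLKS system is stable at every mass for which it exists. We have also shown that it attracts all solutions with a finite logarithmic moment when the mass is slightly supercritical. This answers the convergence question of \cite{PVW} for an interval of masses. At all other supercritical masses, it answers it near equilibrium and under a discrete symmetry.

The main remaining question is whether Theorem \ref{th:global}(i) holds for every $M>8\pi$. Our constant $\varepsilon_\phi$ comes from compactness arguments and is not explicit. Theorem \ref{th:stab} shows that convergence cannot be lost through an instability of $\rho_M$. For $M>16\pi$ there is a further difficulty, since the population can form several supercritical clusters and one must prove that they merge. The case of a parabolic equation for $S$ is also open.

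\appendix
\section{Technical lemmas}

The first lemma is a planar form of B\"ar's bound \cite{Ba} for the first Dirac eigenvalue on the two-sphere. We include a direct proof.

\begin{lemma}\label{lem:bar}
For $0\le\rho\in L^1\cap L^\infty$, we have $\displaystyle\int\sqrt\rho\,|\nabla S|^2\le\frac M{4\pi}\int\rho^{3/2}$.
\end{lemma}

\begin{proof}
By approximation and Fatou's lemma, we may assume that $\rho=w^2$ with $0\le w\in C_c^\infty$ and $w\neq0$. Let $\mathcal Cf=\frac1{\pi z}*f$, so that $\bar\p\,\mathcal Cf=f$ and $|\nabla S|=\frac12|\mathcal C\rho|$. The operator $\psi\mapsto\mathcal C(w\psi)$ is compact on $L^2(w\,dx)$. Call its norm $\sigma$. It suffices to show that $\sigma^2\le M/\pi$, and then to take $\psi=w$.

Put $P=w/\sigma$. A pair of singular vectors provides functions $f,g$, not both zero, with $f=\mathcal C(P\bar g)$ and $g=-\mathcal C(P\bar f)$. They are smooth and $O(1/|z|)$, and they satisfy $\bar\p f=P\bar g$ and $\bar\p g=-P\bar f$. For $n=|f|^2+|g|^2$, we compute
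\[
\p n=\bar f\,\p f+\bar g\,\p g,\qquad\bar\p\p n=|\p f|^2+|\p g|^2-P^2n .
\]
The Cauchy--Schwarz inequality gives $\Delta\log(n+\delta)\ge-4P^2$ for all $\delta>0$. Thus $\log n+\frac2\pi\log|\cdot|*P^2$ is subharmonic and not identically $-\infty$. At infinity it is at most $(\frac2\pi\int P^2-2)\log|z|+O(1)$. The maximum principle forces $\int P^2\ge\pi$, which is the required bound.
\end{proof}

The second lemma is a pointwise version of the symmetrization inequality of \cite{DNR}.

\begin{lemma}\label{lem:contact}
Let $\rho$ be a classical solution of $\p_t\rho=\Delta\rho-\dv(\rho(\nabla S-W))$, with $-\Delta S=\rho$ and $W$ of class $C^1$ in $x$. Assume that $\rho$ is integrable and vanishes at infinity locally uniformly in time. Let $\psi\in C^{2,1}$ satisfy $\psi_{cc}>0$. Suppose that $k\le\psi$ near $(c_0,t_0)$ for $t\le t_0$, with equality at $(c_0,t_0)$, where $c_0>0$. Then, at this point, the set $\Omega=\{\rho(t_0)>c_0\}$ satisfies $|\Omega|=-\psi_c$ and
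\[
\psi_t\le-\frac{\Per(\Omega)^2}{\psi_{cc}}+c_0\Big(\psi-c_0\psi_c+\int_\Omega\dv W\Big).
\]
\end{lemma}

\begin{proof}
The convex function $k(\cdot,t_0)$ is touched from above at $c_0$, so it is differentiable there. Hence $|\{\rho(t_0)=c_0\}|=0$, $|\Omega|=-\psi_c$ and $\int_\Omega\rho=\psi-c_0\psi_c$. It also follows that $\psi_t\le k_t=\int_\Omega\p_t\rho$. Since $(\rho-c_0)_+$ is Lipschitz with compact support,
\[
-\int_\Omega\dv\big(\rho(\nabla S-W)\big)=c_0\int_\Omega(\rho+\dv W).
\]
For the diffusion term, let $T_\delta(c)=\delta^{-2}(\delta-|c-c_0|)_+$. As $\delta\to0$,
\[
\int T_\delta(\rho)\le\psi_{cc}+o(1),\quad\ \liminf\int T_\delta(\rho)|\nabla\rho|\ge\Per(\Omega),\quad\ \int T_\delta(\rho)|\nabla\rho|^2\to-\int_\Omega\Delta\rho .
\]
Indeed, the first integral is a second difference quotient of $k$. The second bound follows from the coarea formula and the lower semicontinuity of the perimeter. The third follows from an integration by parts. The Cauchy--Schwarz inequality now gives $-\int_\Omega\Delta\rho\ge\Per(\Omega)^2/\psi_{cc}$.
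\end{proof}

\end{document}
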